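\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\scr}{\mathcal}
\newcommand{\Crit}{\mathrm{Crit}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Fusing handles on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every convex contact cobordism can be deformed to a handlebody, but the known constructions give no control over the number of handles. We show that, in dimension at least five, the deformation can be continued until the critical points merge, with the contact vector field remaining smooth and gradient-like in the limit. It follows that every closed connected contact manifold of dimension $2n+1\geq 5$ carries a gradient-like contact vector field with at most $2n+2$ zeros, which is optimal. Moreover, if the underlying smooth manifold is built from $k$ generalized handles, then $k+3$ zeros suffice, whatever the contact structure and the dimension. The zeros are isolated but may be degenerate.
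\end{abstract}

\maketitle

\section{Introduction}

Morse theory enters contact geometry through the convex structures of Eliashberg and Gromov \cite{EG}, which are Morse functions equipped with a gradient-like contact vector field. Giroux \cite{Giroux} worked out the resulting surgery theory in dimension three, and Sackel \cite{Sackel} did so in all dimensions. Sackel's main theorem turns any convex contact cobordism, by a strict convex homotopy, into a handlebody with one contact handle for each zero of the vector field. Convex structures exist on all closed contact manifolds by work of Giroux and Mohsen \cite{Giroux2}. The convex hypersurface theory of Breen, Christian, Honda and Huang \cite{BCHH} has since given a second proof, which allows Weinstein convex boundary, and Breen, Honda and Huang \cite{BHH} have proved stable uniqueness for strongly Weinstein open books.

None of these results limits the number of zeros, and both existence proofs create an uncontrolled number of them in the two middle indices. The situation is much better for Weinstein domains: Lazarev \cite{Lazarev} proved that in dimension at least six they need at most two more critical points than smooth topology requires. For contact vector fields we know of no earlier upper bound which is independent of the contact structure, even on a sphere. This paper proves such bounds in the setting of Lusternik and Schnirelmann, where zeros are isolated but are allowed to be degenerate.

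\subsection{The fusion theorem}

A \textbf{weak convex structure} on a compact contact cobordism $(M,\xi)$ consists of a smooth contact vector field $X$ with finitely many zeros and a smooth function $\phi$, such that $d\phi=0$ at the zeros and $d\phi(X)>0$ elsewhere. As usual, $\partial_-M$ and $\partial_+M$ must be regular levels of $\phi$, at its minimum and maximum. We say that a convex structure $(X_0,\phi_0)$ \textbf{degenerates} to a weak convex structure $(X_1,\phi_1)$ if there is a smooth family $X_s$, $s\in[0,1]$, of contact vector fields for $\xi$, fixed near $\partial M$, which for $s\in[0,1)$ underlies a strict convex homotopy starting at $(X_0,\phi_0)$.

\begin{thm}[see Theorem \ref{thm:A}]\label{thm:introA}
Let $(M^{2n+1},\xi,X,\phi)$, $n\geq2$, be a connected convex contact cobordism in which each component of $\partial_-M$ has connected dividing set. After a convex homotopy, $(X,\phi)$ degenerates to a weak convex structure with at most $2n+2$ zeros.
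\end{thm}

The hypothesis on $\partial_-M$ holds if it is empty or Weinstein convex. In terms of Sackel's handlebodies, all the handles of a given index are fused into the neighborhood of a single zero.

\subsection{Relation to smooth topology}

For a closed manifold $M$, let $\Crit(M)$ be the least number of critical points of a smooth function, and let $\Crit(M,\xi)$ be the least number of zeros of a weak convex structure. A \textbf{generalized handle} is a closed ball, attached along an arbitrary compact codimension zero submanifold of its boundary. Let $b(M)$ be the least number of generalized handles from which $M$ can be built. Takens \cite{Takens} used such decompositions to construct functions with few critical points. Conversely, passing an isolated critical point attaches a generalized handle if the function is real analytic, and conjecturally always \cite{ST}. So $b(M)$ is the handle-theoretic form of $\Crit(M)$.

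\begin{thm}[= Theorem \ref{thm:B}]\label{thm:introB}
Every closed connected contact manifold $(M^{2n+1},\xi)$ with $n\geq2$ satisfies
$$\Crit(M)\leq\Crit(M,\xi)\leq\min\{2n+2,\ b(M)+3\}.$$
\end{thm}

The bound $2n+2$ is attained by every contact structure on $\R P^{2n+1}$. Every contact structure on $S^{2n+1}$ can be given at most four zeros, and the overtwisted ones need at least three. The best possible additive constant is therefore $1$, $2$ or $3$. We do not determine which, and we prove no bound for nondegenerate zeros. We also do not claim the quantitative Lyapunov inequality of \cite{CE,Sackel} at the degenerate zeros. See \cite{Cieliebak} for a comparison of the notions of gradient-like.

\subsection{Earlier work and the method}

The smooth model for Theorem \ref{thm:introA} is the fusion of critical points due to Takens \cite{Takens}. The closest contact result is that of Chekanov, van Koert and Schlenk \cite{CKS}, who cover any closed connected contact manifold by $2n+2$ Darboux balls. Such a cover does not provide a vector field.

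Following Takens, we join critical points by a tree and collapse the tree to a point. In the smooth setting one then multiplies the vector field by a flat function to restore smoothness, but this destroys the contact condition. We show that a contact vector field can nevertheless be slowed to a halt along the tree, as long as the tree lies in the hypersurface $\{X\in\xi\}$.

For Theorem \ref{thm:introB}, we divide each generalized handle into four contact stages: an isotropic cone, handles of index $n$, handles of index $n+1$, and an upside down cone. The stages form a grid with four columns, in which trajectories can only advance. Each antidiagonal of the grid is then fused to one zero, much as in the proof of the product inequality for category \cite{CLOT}.

\subsection{Outline}
\begin{itemize}
\item Section \ref{sec:background} - We collect the results that we use.
\item Section \ref{sec:collapse} - We collapse cell-like sets of small dimension by contact isotopies.
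\item Section \ref{sec:fusion} - We fuse critical points and prove Theorem \ref{thm:introA}.
\item Section \ref{sec:handles} - We treat generalized handles and prove Theorem \ref{thm:introB}.
\item Section \ref{sec:sharp} - We discuss sharpness and what remains open.
\end{itemize}

\section{Background on convex structures}\label{sec:background}

Contact manifolds are cooriented and, unless stated otherwise, compact of dimension $2n+1\geq5$. A \textbf{convex structure} is a weak convex structure in which $\phi$ is Morse and $d\phi(X)\geq\delta(|X|^2+|d\phi|^2)$ for some $\delta>0$. A \textbf{strict convex homotopy} is a smooth path of these, and a \textbf{convex homotopy} may also contain births and deaths.

Given a sequence of smooth functions or vector fields $f_j$ on a compact manifold, there are constants $\epsilon_j>0$ for which $\sum\epsilon_jf_j$ converges in $C^\infty$. We call such a series a \textbf{rapidly convergent sum}.

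\subsection{Contact vector fields}

Fix a contact form $\alpha$ with Reeb field $R$. The contact vector field with Hamiltonian $H$ is $X_H=HR+Z_H$, where $Z_H\in\xi$ is determined by $i_{Z_H}d\alpha=dH(R)\alpha-dH$. We have $X_{\rho H}=\rho X_H+HZ_\rho$ and $d\phi(Z_\phi)=0$. Hence for any $\chi\colon\R\to\R$,
\begin{align}
d\phi(X_{\chi(\phi)H})&=\chi(\phi)\,d\phi(X_H),\label{eq:phi}\\
d\phi(X_{\chi(H)H})&=\chi(H)\,d\phi(X_H)+H\chi'(H)\,d\phi(Z_H).\label{eq:H}
\end{align}
By \eqref{eq:phi}, contact vector fields positively transverse to the levels of $\phi$ can be patched by a partition of unity in $\phi$. In particular, convex structures on consecutive cobordisms can be joined, after a change in a collar of their common boundary.

\subsection{Surgery theory}

A critical point is \textbf{subcritical} if its index is at most $n$, and \textbf{supercritical} otherwise. We write $R_+\cup_\Gamma R_-$ for the decomposition of a convex hypersurface along its dividing set.

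\begin{thm}[Sackel {\cite[Sections 5--7 and 9]{Sackel}}]\label{thm:Sackel}
Convex structures have the following properties.
\begin{enumerate}
\item Write $\scr L_X\alpha=\mu\alpha$. At a subcritical point, $\mu>0$ and the descending manifold is isotropic. At a supercritical point, $\mu<0$ and the ascending manifold is isotropic.
\item After a strict homotopy preserving the critical values, each critical point has a neighborhood with a contact form satisfying $\scr L_X\alpha=\pm\alpha$.
\item After a strict homotopy, $\phi$ is self-indexing.
\item Consecutive critical points of indices $k$ and $k+1$, with $k\neq n$, which are joined by a single transverse trajectory can be cancelled by a convex homotopy.
\item Let $\Sigma=R_+\cup_\Gamma R_-$ be convex, and let $(V,\lambda)$ be a Weinstein cobordism with Liouville field $Z$ and $\partial_-V=\Gamma$. One can attach $(V\times[-1,1],\,dz+\lambda,\,z\partial_z+Z)$ to a collar of $\Sigma$, obtaining a convex contact cobordism $\Sigma[V]$ with no other critical points. The halves of its upper boundary are $R_\pm\cup V$.
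\end{enumerate}
\end{thm}

Let $H=\alpha(X)$. Following Giroux \cite{Giroux}, the \textbf{characteristic hypersurface} is $S=\{H=0\}$. It is invariant, since $dH(X)=\mu H$. It is smooth, since $Z_H=X$ along $S$ and $dH=\mu\alpha$ at the zeros. It meets each regular level in its dividing set.

The normal eigenvalue at a zero is $\mu$. So a critical point of index $k$ has index $k$ in $S$ if it is subcritical, and $k-1$ if it is supercritical. We call this its \textbf{$S$-index}. Invariant isotropic submanifolds lie in $S$. Therefore \emph{a trajectory between critical points which is not contained in $S$ runs from a subcritical point to a supercritical point.}

\subsection{Convex hypersurface theory}

A convex hypersurface $\Sigma$ is \textbf{Weinstein convex} if $R_\pm$ are Weinstein. In this case $\Sigma$ is obtained from $\Gamma$ by attaching cells of dimension at least $n$, so $\Gamma\to\Sigma$ is $(n-1)$-connected.

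\begin{thm}[Breen--Christian--Honda--Huang \cite{BCHH}, see also \cite{BHH}]\label{thm:HH}
Any closed cooriented hypersurface becomes Weinstein convex after a $C^0$-small isotopy. If a contact structure on $\Sigma\times[0,1]$ has Weinstein convex boundary, then after an isotopy relative to the boundary all but finitely many levels are convex. Each exceptional level is crossed by a bypass attachment, which is a pair of contact handles of indices $n$ and $n+1$.
\end{thm}

The next statement is the argument by which open books are constructed in \cite{BCHH}.

\begin{cor}\label{cor:middle}
Let $Y$ be a contact cobordism with Weinstein convex boundary. Suppose that $Y$ is a smooth product, or that $n\geq3$ and both pairs $(Y,\partial_\pm Y)$ are $(n-1)$-connected. Then $Y$ has a convex structure with critical points only of indices $n$ and $n+1$.
\end{cor}

\begin{proof}
The product case follows from Theorem \ref{thm:HH} and \eqref{eq:phi}. In the other case, handle trading \cite{Wall} gives a smooth decomposition with handles of indices $n$ and $n+1$. The cores of the former and the cocores of the latter are disjoint $n$-disks. By general position their boundaries can be isotoped into the dividing sets.

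Over each disk $D$, choose an isomorphism $TD\otimes\C\to\xi$ which along $\partial D$ takes the normal of $\partial D$ to the transverse contact vector field. This is possible as $\pi_{n-1}(S^{2n-1})=0$. The h-principle for Legendrian immersions \cite{EM} makes first $\partial D$ and then $D$ Legendrian by $C^0$-small homotopies. Generically the new disks are embedded, and they are isotopic to the old ones within tubular neighborhoods \cite{Haefliger}. They are the cores of contact $n$-handles attached to the two ends of $Y$. The complement is a product with Weinstein convex boundary.
\end{proof}

\subsection{Flexibility below the middle index}

We need two standard consequences of Gromov's h-principle for isotropic embeddings of less than Legendrian dimension \cite[Theorem 12.4.1]{EM}.

\begin{lem}\label{lem:hprinciple}
Let $d\geq2$.
\begin{enumerate}
\item Let $E$ be a symplectic vector bundle of rank $2d$ over a finite complex $A$ of dimension less than $d$. There is a Weinstein domain $F^{2d}$, with all indices less than $d$, and a homotopy equivalence $F\to A$ pulling $E$ back to $TF$.
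\item Let $(Y',\xi')$ be a convex contact cobordism of dimension $2d+1$ with all indices less than $d$. Let $g\colon Y'\to(N^{2d+1},\xi)$ be a map covered by a fiberwise conformally symplectic isomorphism $\xi'\to\xi$. If $\partial_-Y'\neq\emptyset$, suppose that near it these data come from a contactomorphism onto a collar of a component of $\partial N$. Then they are homotopic, relative to a smaller collar, to a contact embedding and its differential.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), attach one Weinstein handle for each cell. The trivialization of $E$ over the cell gives the formal isotropic data and the framing of the attaching sphere, which the h-principle realizes.

For (2), induct over the critical points. By general position, the next descending disk can be embedded in the complement of the sublevel set already embedded. The bundle map makes it a formal isotropic embedding with framed symplectic normal bundle. The h-principle and the isotropic neighborhood theorem extend the contact embedding over a neighborhood of the disk. The backward flow of $X$, cut off near $\partial_-Y'$ as in \eqref{eq:phi}, pushes the next sublevel set into the domain of this embedding.
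\end{proof}

\section{Collapsing cell-like sets}\label{sec:collapse}

\begin{defn}
Let $T$ be a nonempty compact set in the interior of $M^{2n+1}$. It is \textbf{cell-like} if it is null-homotopic in each of its neighborhoods. It is \textbf{thin} if it lies in a finite union of immersed submanifolds, not necessarily compact, of dimension at most $n-1$.
\end{defn}

Thin sets need not be isotropic.

\begin{lem}\label{lem:shrink}
Let $T\subset(M,\xi)$ be thin and cell-like, and let $U$ be a neighborhood of $T$. There are contact isotopies supported in $U$ which make the diameter of $T$ arbitrarily small.
\end{lem}

\begin{proof}
Every neighborhood $U'$ of $T$ contains a neighborhood $U''$ which is null-homotopic in $U'$. A generic $2$-disk misses $T$, so loops in $U''\setminus T$ contract in $U'\setminus T$. In dimension at least five, McMillan's criterion \cite{McMillan}, \cite[Section 3.2]{DV} says that a cell-like set with this property has arbitrarily small neighborhoods homeomorphic to Euclidean space. These are diffeomorphic to Euclidean space \cite{Stallings}. So $T$ lies in the interior of a smooth closed ball $B\subset U$, and by Theorem \ref{thm:HH} we may take $\partial B$ to be Weinstein convex.

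Apply Corollary \ref{cor:middle} to the complement of a small standard ball in $B$. This gives a convex structure on $B$ with one critical point $q$ of index $0$, and all others of index $n$ or $n+1$. The ascending manifolds of the others have dimension at most $n+1$, and
$$(n+1)+(n-1)<2n+1.$$
Contact vector fields supported in the interior of $B$ span all tangent spaces along $T$. By parametric transversality, a small contact isotopy therefore moves $T$ into the ascending manifold of $q$. The backward flow now contracts $T$ toward $q$. Its Hamiltonian can be cut off in $U\setminus B$.
\end{proof}

The next proof is the usual shrinking argument of decomposition theory \cite{DV}.

\begin{prop}\label{prop:collapse}
Let $T\subset(M,\xi)$ be thin and cell-like. There are a point $p$, a contactomorphism $\Psi\colon M\setminus T\to M\setminus\{p\}$, and a contact isotopy $\Psi_s$, $s\in[0,1)$, starting at the identity and fixed near $\partial M$, with the following property. On each compact subset of $M\setminus T$, we have $\Psi_s=\Psi$ for all $s$ near $1$.
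\end{prop}

\begin{proof}
Let $h_0$ be the identity, and let $U_0$ be an open neighborhood of $T$ with closure in the interior. Given $h_j$ and $U_j$, Lemma \ref{lem:shrink} provides $g_j$, the end of a contact isotopy supported in $U_j$, such that $h_{j+1}=h_j\circ g_j$ takes $T$ to a set of diameter less than $2^{-j}$. Choose an open neighborhood $U_{j+1}$ within distance $2^{-j}$ of $T$, with $\overline U_{j+1}\subset U_j$, whose image under $h_{j+1}$ also has diameter less than $2^{-j}$.

We have $h_{j+1}(\overline U_{j+1})\subset h_{j+1}(U_j)=h_j(U_j)$, so the sets $h_j(U_j)$ decrease to a point $p$. Outside $U_j$, all later maps agree with $h_j$. They therefore define $\Psi$, and concatenating the isotopies defines $\Psi_s$.
\end{proof}

\section{Fusing critical points}\label{sec:fusion}

\begin{defn}
The \textbf{invariant set} of a convex contact cobordism is the union of its critical points and the trajectories between them. A \textbf{block} is a thin, contractible, compact invariant subset near which some contact form satisfies $\scr L_X\alpha=\alpha$ or $\scr L_X\alpha=-\alpha$.
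\end{defn}

For example, a critical point as in Theorem \ref{thm:Sackel}(2) is a block. Near a block $dH(X)=\pm H$, so every block lies in $S$. This section is devoted to the following statement, in which blocks of both signs may occur together.

\begin{prop}\label{prop:fusion}
Let $(Y,\xi,X,\phi_0)$ be a convex contact cobordism with both ends nonempty and with connected characteristic hypersurface $S$. Suppose its invariant set $K$ is a nonempty finite disjoint union of blocks $K_i$. Then $(X,\phi_0)$ degenerates to a weak convex structure with exactly one zero. Near each end, all the functions involved agree with $\phi_0$ up to a constant.
\end{prop}

We keep these hypotheses until the proposition is proved, and normalize $\phi_0$ to be $\pm1$ on $\partial_\pm Y$.

\subsection{Putting the blocks on one level}

We begin with a Lyapunov function in the style of Conley \cite{Conley}, adapted to the contact structure.

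\begin{lem}\label{lem:lyapunov}
There are a contact form $\alpha$ and a smooth function $\phi$ on $Y$ such that, with $H=\alpha(X)$,
\begin{itemize}
\item $\phi=\phi_0$ near $\partial Y$, and $\phi=0$ on $K$;
\item $d\phi(X)>0$ on $Y\setminus K$;
\item $d\phi(Z_H)\geq0$ on a neighborhood of $S$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\tau_\pm\colon Y\to[0,\infty]$ be the time needed to reach $\partial_\pm Y$ along $\pm X$. These functions are continuous, and smooth where finite. The sets $N_j=\{\tau_+\geq j,\ \tau_-\geq j\}$ are compact neighborhoods decreasing to $K$. Choose smooth functions $f_j$ vanishing on $[j,\infty]$, with $f_j'<0$ on $[0,j)$, and put
$$g_j=f_j(\tau_+)-f_j(\tau_-).$$
Then $g_j$ is smooth, vanishes on $N_j$, and has $dg_j(X)>0$ elsewhere. A rapidly convergent sum $g$ of the $g_j$ vanishes on $K$ and has $dg(X)>0$ elsewhere.

Choose $\alpha$ with $\scr L_X\alpha=\pm\alpha$ near each block. There $dH(R)=\pm1$, so the Reeb flow gives coordinates $(x,z)\in S\times\R$ near the block in which
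$$\alpha=dz+\lambda,\quad H=\pm z,\quad X=\pm(z\partial_z+Z),\quad Z_H=\pm Z.$$
Here $\lambda=\alpha|_S$ and $Z$ is its Liouville field. Near the block put $\phi'(x,z)=g(x,0)\pm z^2$. Then
$$d\phi'(Z_H)=dg_{(x,0)}(X)\geq0,\qquad d\phi'(X)=dg_{(x,0)}(X)+2z^2,$$
and the second expression is positive off $K$.

Take $j$ so large that $\phi'$ is defined near $N_j$. Let $\rho$ be a cutoff function supported in the domain of $\phi'$ and equal to $1$ near $N_j$. For small $\epsilon>0$, the function $\phi''=g_j+\epsilon\rho\phi'$ has $d\phi''(X)>0$ off $K$.

We correct the boundary values in the same way. Let $I\subset(-1,1)$ be a closed interval whose interior contains $0$ and $\phi_0(K)$. Let $\chi$ vanish on $I$, have positive derivative elsewhere, and be the identity near $\pm1$. Let $\sigma$ equal $1$ near $I$ and $0$ near $\pm1$. For small $\epsilon'>0$, the function
$$\phi=\chi(\phi_0)+\epsilon'\sigma(\phi_0)\phi''$$
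has the first two properties. The third holds near $K$, where $\phi$ is a positive multiple of $\phi'$. It holds strictly near each point of $S\setminus K$, since $Z_H=X$ on $S$.
\end{proof}

\begin{lem}\label{lem:tree}
There is a thin cell-like set $T$ with $K\subset T\subset S\cap\phi^{-1}(0)$.
\end{lem}

\begin{proof}
For each $\delta>0$, the flow retracts $S$ onto $S\cap\{|\phi|\leq\delta\}$. So $S_0=S\cap\phi^{-1}(0)$ is a nested intersection of compact connected sets, and is connected. Let $Q$ be obtained from $S_0$ by collapsing each $K_i$ to a point $q_i$. This is a compact connected metrizable space, and a manifold of dimension $2n-1\geq3$ away from the $q_i$.

We may suppose there are at least two blocks. Each $q_i$ has arbitrarily small closed neighborhoods whose frontier is a closed manifold. Every component of such a neighborhood meets the frontier, because $Q$ is compact and connected. So there are finitely many components, and the one containing $q_i$ is a neighborhood. Thus $Q$ is locally connected, and hence arcwise connected.

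We can therefore join the $q_i$, in the pattern of a tree, by arcs whose interiors lie in the manifold part of $Q$. By general position we make their interiors smooth, embedded and disjoint. Let $T\subset S_0$ be the preimage of this tree. It is compact, and it is thin because $1\leq n-1$.

Let $U$ be an open neighborhood of $T$. Each $K_i$ has a neighborhood which is null-homotopic in $U$. Let $T_i\subset T$ be the preimage of a small closed star about $q_i$, chosen to lie in that neighborhood. By Borsuk's homotopy extension theorem, the inclusion $T\to U$ is homotopic to a map which is constant on each $T_i$. This map factors through a tree, so it is null-homotopic.
\end{proof}

\subsection{Slowing down}

The following lemma takes the place of multiplication by a cutoff function.

\begin{lem}\label{lem:slow}
For each $x\in Y\setminus T$, there is a contact vector field $X'$ which vanishes near $T$, has $d\phi(X')\geq0$ everywhere, and has $d\phi(X')>0$ at $x$.
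\end{lem}

\begin{proof}
Suppose first that $H(x)\neq0$. Choose $0<\delta<|H(x)|$ so that $d\phi(Z_H)\geq0$ on $\{|H|\leq\delta\}$. Let $\chi(u)$ vanish near $0$, equal $1$ for $|u|\geq\delta$, and satisfy $u\chi'(u)\geq0$. Then $X'=X_{\chi(H)H}$ vanishes near $S\supset T$ and equals $X$ near $x$. Both terms on the right of \eqref{eq:H} are nonnegative.

If $H(x)=0$, choose a closed ball about $x$, disjoint from $T$, on which $d\phi(X_H)$ and $d\phi(Z_H)$ are positive. Add to $H$ a small bump function supported in this ball, obtaining $H'$ with $H'(x)\neq0$. Then $H'$ still vanishes on $T$, we still have $d\phi(X_{H'})>0$ off $K$, and $d\phi(Z_{H'})\geq0$ near $\{H'=0\}$. Apply the first paragraph to $H'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fusion}]
Take $p$, $\Psi$ and $\Psi_s$ from Proposition \ref{prop:collapse}.

\medskip\noindent
\textbf{\emph{Step 1}} We construct the family of vector fields.

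\smallskip
Let $X^0=X_{\chi(\phi)H}$, where $\chi\geq0$ vanishes near $0$ and equals $1$ outside $(-\frac12,\frac12)$. By Lemma \ref{lem:slow}, there are contact vector fields $X^1,X^2,\ldots$, each vanishing near $T$ and with $d\phi(X^j)\geq0$, such that the sets $\{d\phi(X^j)>0\}$ cover $\{|\phi|\leq\frac12\}\setminus T$. By \eqref{eq:phi}, we may arrange that they all vanish on a fixed neighborhood of $\partial Y$.

Each $(\Psi_s)_*X^j$ is independent of $s$ for $s$ near $1$, so it extends smoothly over $[0,1]\times Y$. Choose $\epsilon_j>0$, with $\epsilon_0=1$, so that $\sum\epsilon_j(\Psi_s)_*X^j$ converges in $C^\infty([0,1]\times Y)$. The contact vector field $X^\infty=\sum\epsilon_jX^j$ equals $X$ near $\partial Y$, vanishes to infinite order on $T$, and satisfies $d\phi(X^\infty)>0$ off $T$.

Choose $\eta\colon[0,1)\to(0,1]$, equal to $1$ near $0$, such that $\eta$ and $\eta(s)(\Psi_s)_*X$ extend smoothly by zero to $s=1$. A rapidly convergent sum of the members of a partition of unity on $[0,1)$ will do. Put
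$$X_s'=\eta(s)X+(1-\eta(s))X^\infty,\qquad X_s=(\Psi_s)_*X_s'.$$
Then $X_s$ extends to a smooth family of contact vector fields for $s\in[0,1]$. The field $X_1$ equals $\Psi_*X^\infty$ off $p$, and $p$ is its only zero.

\medskip\noindent
\textbf{\emph{Step 2}} For $s<1$, the family underlies a strict convex homotopy.

\smallskip
We have $d\phi(X_s')\geq0$, with strict inequality off $K$. Since $X^\infty$ is flat along $K$, the field $X_s'$ has the same nondegenerate zeros as $X$, and it satisfies the Lyapunov inequality for $\phi_0$ near $K$. So for all small $\kappa>0$, locally uniformly in $s$, the function $(1-\kappa)\phi+\kappa\phi_0$ has positive derivative along $X_s'$ away from the zeros. Near a zero this derivative is bounded below by a positive definite quadratic form. This forces the zero to be a nondegenerate critical point and gives the Lyapunov inequality.

While $\eta=1$, every $\kappa\in(0,1]$ is allowed. We can thus choose a smooth $\kappa(s)$ with $\kappa(0)=1$, and transport the functions by $\Psi_s$.

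\medskip\noindent
\textbf{\emph{Step 3}} The limit has a smooth Lyapunov function.

\smallskip
Extend $\bar\phi=\phi\circ\Psi^{-1}$ continuously by $\bar\phi(p)=0$. Off $p$ it is smooth, with $d\bar\phi(X_1)>0$. Let $x\neq p$ satisfy $|\bar\phi(x)|\leq\frac12$. Add a small bump near $x$ if necessary, keeping this inequality for $d\bar\phi(X_1)$, so that the value at $x$ is nonzero. Now compose with a nondecreasing function whose derivative is positive at this value and supported very near it. The result is smooth on $Y$, constant near $p$ and near each end, and nondecreasing along $X_1$, with positive derivative at $x$.

Choose countably many such functions, whose derivatives along $X_1$ have no common zero in $\{|\bar\phi|\leq\frac12\}\setminus\{p\}$, and take a rapidly convergent sum. Add $\sigma(\bar\phi)$, where $\sigma$ is nondecreasing, zero near $0$, and the identity outside $(-\frac12,\frac12)$. The result $\phi_1$ makes $(X_1,\phi_1)$ a weak convex structure.
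\end{proof}

\subsection{One zero for each index}

\begin{thm}\label{thm:A}
Let $(M^{2n+1},\xi,X,\phi)$, $n\geq2$, be a connected convex contact cobordism in which each component of $\partial_-M$ has connected dividing set. After a convex homotopy, it degenerates to a weak convex structure with at most one zero for each index occurring among the critical points of $\phi$. The homotopy is strict if there is at most one critical point of index $0$ and at most one of index $2n+1$.
\end{thm}

\begin{proof}
Make $\phi$ self-indexing. As $n\geq2$, the critical points of $S$-index $0$ and $1$ are exactly those of index $0$ and $1$, with the same descending manifolds. So the components of $S$ and of $M$ are computed by the same graph, and $S$ is connected.

If there are several critical points of index $0$, one of them is joined to a different vertex of this graph by a critical point of index $1$. After reordering, we cancel the pair by Theorem \ref{thm:Sackel}(4). Doing this repeatedly, and also upside down, we leave at most one critical point of each extreme index. Now apply parts (3) and (2) of Theorem \ref{thm:Sackel}, in that order.

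For $1\leq k\leq2n$, the invariant set of $Y_k=\phi^{-1}[k-\frac12,k+\frac12]$ consists of the critical points of index $k$, each of which is a block. Critical points above $Y_k$ have $S$-index at least $2$, and those below have $S$-index at most $2n-2$. Thus $S$ is obtained from $S\cap Y_k$ by attaching handles of index at least $2$ to both ends, so $S\cap Y_k$ is connected. Apply Proposition \ref{prop:fusion} to each $Y_k$ that contains a critical point.
\end{proof}

\section{Generalized handles}\label{sec:handles}

For a generalized handle $B$, we write $A\subset\partial B$ for the attaching region and $A'$ for the closure of its complement. We insert a collar before each attachment, so that turning a decomposition upside down exchanges $A$ and $A'$. The handle is \textbf{proper} if $A$ and $A'$ are both nonempty, in which case each of their components has nonempty boundary.

\subsection{Connected levels}

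\begin{lem}\label{lem:connected}
A closed connected manifold $M$ of dimension $m\geq3$ has a decomposition into $b(M)$ generalized handles in which every intermediate level is connected.
\end{lem}

\begin{proof}
We use two moves on a proper handle $B$.
\begin{itemize}
\item If $A$ is disconnected, join two of its components by an arc in $A'$. A neighborhood of this arc in $B$ is a $1$-handle. If we attach it first, the rest of $B$ is a generalized handle whose attaching region has fewer components.
\item A $1$-handle attached just after $B$ can be attached before it, by moving its feet off $A'$. If a foot lies in a component of the level which meets $A'$, we may instead move that foot into $A'$ and the other off it. The $1$-handle is then absorbed into $B$.
\end{itemize}

Start with a minimal decomposition $B_1,\ldots,B_k$, where we may assume $k\geq3$. Suppose first that it has several $0$-handles. Make the attaching regions of all proper handles connected, and move the $0$-handles and the new $1$-handles to the front. Their union is connected, since $M$ is. Cancel all but one $0$-handle, and absorb the remaining $1$-handles into one of them. The number of handles has not increased.

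If there is only one $0$-handle, then $B_2$ is proper, and every component of the next level meets $A_2'$. In this case make $A_j$ connected for $j\geq3$, and absorb the new $1$-handles into $B_2$.

In both cases we obtain a minimal decomposition with a single $0$-handle, with $A_j$ connected for $j\geq3$, and with no more $m$-handles than before. Apply this procedure upside down and then right side up, so that $B_2,\ldots,B_{k-1}$ are all proper. The first and last levels are spheres. For $3\leq j\leq k-1$, the level below $B_j$ comes from the level above by replacing $A_j'$ with the connected set $A_j$. All levels are therefore connected, by downward induction.
\end{proof}

\subsection{Four stages}

\begin{prop}\label{prop:four}
Let $n\geq3$. Let $Y$ be a contact cobordism between nonempty connected Weinstein convex hypersurfaces, which is smoothly a collar with one generalized handle. Then $Y$ has a convex structure, split by two regular levels with connected dividing sets as $Y^-\cup Y^0\cup Y^+$, such that
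\begin{itemize}
\item the indices are at most $n-1$ in $Y^-$, equal to $n$ or $n+1$ in $Y^0$, and at least $n+2$ in $Y^+$;
\item the invariant set of $Y^-$, the invariant set of $Y^+$, and each critical point of $Y^0$ is a block;
\item some trajectory in $S$ runs from $\partial_-Y$ to the block of $Y^-$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Sigma=\partial_-Y$, with dividing set $\Gamma$. The handle is proper, and $Y\simeq\Sigma\cup CA$ relative to $\Sigma$, where $C$ denotes the cone. Let $A_0$ be the $(n-2)$-skeleton of a triangulation of $A$. Then $\Sigma\cup CA_0\to Y$ is $(n-1)$-connected. Homotope the attaching map to a map $f\colon A_0\to\Gamma$. Write $\xi_\Gamma$ for the contact structure of $\Gamma$, so that $\xi|_\Gamma=\xi_\Gamma\oplus\C$.

\medskip\noindent
\textbf{\emph{Step 1}} We build a Weinstein cobordism whose invariant set is a cone.

\smallskip
Apply Lemma \ref{lem:hprinciple} with $d=n-1$. It gives a Weinstein domain $(F^{2n-2},\lambda_F)$, with indices at most $n-2$, such that $F\simeq A_0$ and $TF\cong f^*\xi_\Gamma$. It also gives a contact embedding of $(F\times[-1,1],dz+\lambda_F)$ into $\Gamma$ realizing these data.

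The map $CA_0\to Y$ trivializes $f^*\xi=TF\oplus\C$. Since $U(n-1)\to U(n)$ is $(2n-2)$-connected, this trivialization is homotopic to one induced by a trivialization of $TF$. Use the latter, with Lemma \ref{lem:hprinciple}(2), to embed $F\times[-1,1]$ in a Darboux ball of the standard sphere $S^{2n-1}$.

We now use Avdek's connect sum cobordism \cite{Avdek}. Take a piece of the symplectization of $\Gamma$ and a star-shaped ball in $\C^n$. Join them along the two copies of $F$ by a thin handle in $F\times\R^2$, with Liouville form and Liouville field
$$\lambda_F+2y\,dx+x\,dy,\qquad Z_F-x\partial_x+2y\partial_y.$$
The face $x=-1$ is glued to $\Gamma$, and the face $x=1$ is glued to the ball. The result is a connected Weinstein cobordism $V\simeq\Gamma\cup CF$. Its critical points are the center of the ball and those of $F\times\{0\}$, whose indices have increased by one. All indices are at most $n-1$, so $\partial_+V$ is connected.

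Let $L$ be the skeleton of $F$, a compact finite union of descending manifolds of dimension at most $n-2$. The points which never leave the handle in forward time are those of $L\times\{y=0\}$. Those with $x<0$ come from $\partial_-V$, and those with $x>0$ come radially from the center of the ball. So the invariant set of $V$ is homeomorphic to the cone on $L$, and is a finite union of manifolds of dimension at most $n-1$.

In the convex cobordism $\Sigma[V]$ of Theorem \ref{thm:Sackel}(5), the invariant set is this same cone in $V\times\{0\}$. The form $\alpha=dz+\lambda$ satisfies $\scr L_X\alpha=\alpha$, so the cone is a block.

\medskip\noindent
\textbf{\emph{Step 2}} We embed $\Sigma[V]$ in $Y$ and fill in the remainder.

\smallskip
The contact distribution of $\Sigma[V]\simeq\Sigma\cup CF$ is obtained by gluing $\xi|_\Sigma$ to the trivial bundle on the cone, using the trivialization chosen in Step 1. So the map $\Sigma\cup CF\to Y$ is covered by an isomorphism of contact distributions which is the identity over $\Sigma$. Lemma \ref{lem:hprinciple}(2), with $d=n$, embeds $\Sigma[V]$ as a subcobordism $Y^-$. The inclusion $Y^-\to Y$ is $(n-1)$-connected.

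Construct $Y^+$ in the same way from $\partial_+Y$ and $A'$, and reverse the signs of its vector field and function. By general position its cone maps into $Y\setminus Y^-$, so we may embed it there.

The remaining cobordism $Y^0$ has Weinstein convex boundary. Seen from $Y^0$, all handles of $Y^\pm$ have index at least $n+2$. Hence $Y^0\to Y$ and $\partial_\pm Y^0\to Y^\pm$ are $(n+1)$-connected, and both pairs $(Y^0,\partial_\pm Y^0)$ are $(n-1)$-connected. Apply Corollary \ref{cor:middle} and Theorem \ref{thm:Sackel}(2) to $Y^0$, and join the three convex structures.
\end{proof}

\subsection{Fusing along antidiagonals}

\begin{thm}\label{thm:relative}
Let $n\geq3$, and let $(M,\xi)$ be a contact cobordism with Weinstein convex boundary. Suppose $M$ is built from a collar by $\ell\geq1$ generalized handles, with all $\ell+1$ levels nonempty and connected. Then $(M,\xi)$ has a convex structure which degenerates to a weak convex structure with at most $\ell+3$ zeros.
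\end{thm}

\begin{proof}
Make the intermediate levels Weinstein convex by Theorem \ref{thm:HH}. They divide $M$ into $Y_1,\ldots,Y_\ell$, and we apply Proposition \ref{prop:four} to each. A block in $Y_j$ is said to be in \textbf{row} $j$. Its \textbf{column} is given by the following table.
\begin{center}
\begin{tabular}{c|c|c|c}
column & block & type & $S$-indices\\ \hline
$0$ & invariant set of $Y_j^-$ & subcritical & at most $n-1$\\
$1$ & point of index $n$ & subcritical & $n$\\
$2$ & point of index $n+1$ & supercritical & $n$\\
$3$ & invariant set of $Y_j^+$ & supercritical & at least $n+1$
\end{tabular}
\end{center}
The \textbf{height} of a block is the sum of its row and its column. It lies between $1$ and $\ell+3$.

\medskip\noindent
\textbf{\emph{Step 1}} We may suppose that height increases along every trajectory between distinct blocks.

\smallskip
Separate the blocks from one another by regular levels. Near the dividing set $(\Gamma,\beta)$ of such a level, there are coordinates with $\alpha=u\,dt+\beta$ and $X=\partial_t$ \cite[Section 2.5]{Sackel}. Replace the Hamiltonian $u$ by $u+\rho(t)\chi(u)h$. Here $h$ is a small function on $\Gamma$, and $\rho,\chi$ are bump functions with $\int\rho=1$ and $\chi=1$ near $0$. The new characteristic hypersurface is $\{u=-\rho h\}$, and on it the field is directed by $\partial_t+\rho X_h$. So the holonomy in $S$ changes by the time one map of $h$, while $\phi$ remains Lyapunov.

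Work upward, making such a change just below each block. By parametric transversality, we can make the descending manifolds of its critical points transverse, within $S$, to the ascending manifolds of the critical points in all lower blocks. The blocks themselves are unchanged.

Now consider a trajectory between distinct blocks. The row does not decrease, because $\phi$ increases. If the trajectory is not in $S$, it runs from a subcritical point to a supercritical point, so the column increases. If it is in $S$, then the $S$-index increases. In that case either the column increases, or both blocks are in column $0$, or both are in column $3$. In the last two cases they lie in different rows. This proves the claim.

By the rearrangement theorem \cite[Section 4]{Milnor}, we can now change $\phi$, keeping $X$ fixed, so that the blocks occur in order of height. Let $M_t$ be the cobordism between regular levels which contains the blocks of height $t$. Its invariant set is their disjoint union.

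\medskip\noindent
\textbf{\emph{Step 2}} Each $S\cap M_t$ is connected.

\smallskip
First consider any cobordism $N$ between levels, for some ordering of the blocks, whose invariant set is a disjoint union of blocks. Every component of $S\cap N$ meets $\partial_-N$. Otherwise it would contain a critical point of index $0$, hence a whole block in column $0$. But a trajectory of $S$ enters that block from outside, and it can only come from $\partial_-N$. So if $\partial_-N$ has connected dividing set, then $S\cap N$ is connected. If all the blocks in $N$ are also subcritical, their $S$-indices are at most $n\leq2n-2$, and $\partial_+N$ has connected dividing set too.

The blocks below $M_{t+1}$ form two groups. The first consists of the rows $j\leq t-3$, together with columns $0,1,2$ of row $t-2$. These are exactly the blocks which originally lay below $\partial_-Y_{t-2}^+$, or below $\partial_-M$ if $t\leq2$. That hypersurface has connected dividing set. The second group consists of columns $0,1$ of row $t-1$ and column $0$ of row $t$, all of which are subcritical.

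We may order the first group before the second, and the flow identifies any two levels which have the same critical points below them. Passing the blocks of the second group one at a time, we find that $\partial_-M_{t+1}$ has connected dividing set. Therefore $S\cap M_{t+1}$ is connected, for $0\leq t\leq\ell+2$.

\medskip
Proposition \ref{prop:fusion}, applied to each $M_t$ that contains a block, completes the proof.
\end{proof}

\begin{thm}[= Theorem \ref{thm:introB}]\label{thm:B}
Every closed connected contact manifold $(M^{2n+1},\xi)$ with $n\geq2$ satisfies
$$\Crit(M)\leq\Crit(M,\xi)\leq\min\{2n+2,\ b(M)+3\}.$$
\end{thm}

\begin{proof}
The lower bound is immediate. The bound $2n+2$ follows from Theorem \ref{thm:A} and the existence of a convex structure \cite{Giroux2,Sackel,BCHH}.

Take the decomposition of Lemma \ref{lem:connected}, with $k=b(M)$ handles. After a smooth isotopy, the first and last are standard Darboux balls, to which we give a source and a sink. If $k=2$, the rest of $M$ is a product, and Corollary \ref{cor:middle} and Theorem \ref{thm:A} give at most four zeros. If $k\geq3$ and $n=2$, then $2n+2\leq k+3$. If $k\geq3$ and $n\geq3$, Theorem \ref{thm:relative} with $\ell=k-2$ gives at most $2+(k-2)+3$ zeros.
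\end{proof}

\section{Sharpness and remaining questions}\label{sec:sharp}

\begin{prop}\label{prop:sharp}
Let $n\geq2$.
\begin{enumerate}
\item Every contact structure on $\R P^{2n+1}$ or $T^{2n+1}$ has $\Crit(M,\xi)=2n+2$.
\item If $M=S^{2n+1}$, or if $n\geq3$ and $M$ is closed and $(n-1)$-connected, then $\Crit(M,\xi)\leq4$ for every $\xi$.
\item If $M$ is closed and $\xi$ is overtwisted, then $\Crit(M,\xi)\geq3$.
\end{enumerate}
\end{prop}

\begin{proof}
The manifolds in (1) have cup length $2n+1$ modulo $2$, so $\Crit(M)\geq2n+2$ by the Lusternik--Schnirelmann theorem \cite{CLOT}. For (2), apply Corollary \ref{cor:middle} to the complement of two standard balls, and then apply Theorem \ref{thm:A}.

For (3), suppose that the only zeros are the minimum $p$ and the maximum $q$. The backward flow carries any compact subset of $M\setminus\{q\}$ into a Darboux chart about $p$. An overtwisted disk can be chosen to avoid $q$, but a Darboux chart contains none \cite{BEM}.
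\end{proof}

Spheres carry overtwisted structures \cite{BEM} and have $b=2$, so the constant $3$ in Theorem \ref{thm:B} cannot be replaced by $0$.

\begin{quest}
Is $\Crit(M,\xi)\leq\Crit(M)+1$ for every closed connected contact manifold? In particular, do three zeros suffice on every contact sphere?
\end{quest}

Our method stops short of this for a definite reason. Generically, a trajectory from a point of index $n$ to a point of index $n+1$ is transverse to $\xi$, whereas Lemma \ref{lem:slow} only stops the flow along subsets of $\{X\in\xi\}$.

\begin{quest}
Is the least number of nondegenerate zeros bounded in terms of the smooth manifold $M$ alone, as in Lazarev's theorem for Weinstein domains?
\end{quest}

The fusion in Proposition \ref{prop:fusion} cancels no critical points before the final moment, so it does not answer this question.

\begin{thebibliography}{99}

\bibitem{Avdek} R. Avdek, \emph{Liouville hypersurfaces and connect sum cobordisms}, J. Symplectic Geom. 19 (2021).

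\bibitem{BEM} M. S. Borman, Y. Eliashberg and E. Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. 215 (2015).

\bibitem{BCHH} J. Breen, A. Christian, K. Honda and Y. Huang, \emph{Convex hypersurface theory in contact topology}, arXiv:1907.06025.

\bibitem{BHH} J. Breen, K. Honda and Y. Huang, \emph{The Giroux correspondence in arbitrary dimensions}, arXiv:2307.02317.

\bibitem{CKS} Yu. Chekanov, O. van Koert and F. Schlenk, \emph{Minimal atlases of closed contact manifolds}, arXiv:0807.3047.

\bibitem{Cieliebak} K. Cieliebak, \emph{A note on gradient-like vector fields}, arXiv:2406.02985.

\bibitem{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc., 2012.

\bibitem{Conley} C. Conley, \emph{Isolated invariant sets and the Morse index}, Amer. Math. Soc., 1978.

\bibitem{CLOT} O. Cornea, G. Lupton, J. Oprea and D. Tanr\'e, \emph{Lusternik--Schnirelmann category}, Amer. Math. Soc., 2003.

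\bibitem{DV} R. Daverman and G. Venema, \emph{Embeddings in manifolds}, Amer. Math. Soc., 2009.

\bibitem{EG} Y. Eliashberg and M. Gromov, \emph{Convex symplectic manifolds}, Proc. Sympos. Pure Math. 52, Part 2 (1991).

\bibitem{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the h-principle}, Amer. Math. Soc., 2002.

\bibitem{Giroux} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991).

\bibitem{Giroux2} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM, Vol. II, Beijing, 2002.

\bibitem{Haefliger} A. Haefliger, \emph{Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es}, Comment. Math. Helv. 36 (1961).

\bibitem{Lazarev} O. Lazarev, \emph{Simplifying Weinstein Morse functions}, Geom. Topol. 24 (2020).

\bibitem{McMillan} D. R. McMillan, Jr., \emph{A criterion for cellularity in a manifold}, Ann. of Math. 79 (1964).

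\bibitem{Milnor} J. Milnor, \emph{Lectures on the h-cobordism theorem}, Princeton University Press, 1965.

\bibitem{Sackel} K. Sackel, \emph{Getting a handle on contact manifolds}, arXiv:1905.11965.

\bibitem{ST} R. Sadykov and S. Trunov, \emph{The minimal number of critical points of a smooth function on a closed manifold and the ball category}, preprint.

\bibitem{Stallings} J. Stallings, \emph{The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. 58 (1962).

\bibitem{Takens} F. Takens, \emph{The minimal number of critical points of a function on a compact manifold and the Lusternik--Schnirelman category}, Invent. Math. 6 (1968).

\bibitem{Wall} C. T. C. Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. (2) 3 (1971).

\end{thebibliography}

\end{document}
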